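\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[letterpaper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}

\begin{document}

\begin{center}
{\large A Short Proof of Uniform Validity for Conditional Tests\\ with a Functional Nuisance Parameter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}

{\small This paper gives a short proof of the theorem of Andrews and Mikusheva that conditional tests in moment condition models control asymptotic size uniformly, whatever the strength of identification. We show that in the Gaussian limit problem such a test nearly keeps its level even if an opponent may slightly perturb the data and the covariance function after seeing them. The reason is that the rejection regions produced by different perturbations lie inside nested sets. A single bounded Lipschitz function carries this bound over to finite samples. The proof needs no truncated statistic, no continuity of the critical value and no subsequences.}

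\noindent\texttt{Key words: weak identification, conditional test, uniform validity}

\section{Introduction}\label{sec:intro}

In moment condition models the null distribution of a test statistic often depends on the mean of the moments at parameter values other than the one being tested. When identification is weak this mean function cannot be estimated consistently. Andrews and Mikusheva (2014), henceforth AM, treat it as a functional nuisance parameter and remove it by conditioning on a process that is sufficient for it in a Gaussian limit problem. Their main result, Theorem 1, says that the resulting tests are uniformly asymptotically valid once the critical value is raised by an arbitrarily small amount.\footnote{The numbering of AM's results and our description of their proof refer to the 2014 preprint.} The goal of this paper is to prove that theorem more simply, under the same assumptions.

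The difficulty is that the critical value stays random in large samples, and depends on the data through an infinite-dimensional process whose mean is unrestricted. AM deal with this by truncating the statistic and showing that the critical value of the truncated statistic is a Lipschitz functional. We avoid studying the critical value at all. In the limit problem, given the conditioning process, every small perturbation of the test can reject only when \emph{one and the same} statistic exceeds some threshold. Events of this form are nested, so taking their union over all perturbations costs nothing. Hence a whole neighborhood of the rejection region has Gaussian probability at most slightly above the nominal level, and the theorem follows from one application of the assumed central limit theorem.

Section \ref{sec:approach} describes the test and the limit problem and relates our argument to earlier work. Section \ref{sec:asymptotics} states the assumptions and results, and Section \ref{sec:conclude} concludes. Complete proofs are in the Appendix.

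Throughout, $\|\cdot\|$ is the Euclidean norm for vectors, the operator norm for matrices, and the supremum of these for functions. We write $d(g,D)=\inf_{\tilde g\in D}\|g-\tilde g\|$ for the distance, possibly infinite, from a function $g$ to a set $D$. The class $BL_1$ consists of the real functionals $f$ with $|f|\le1$ and $|f(x)-f(y)|\le\|x-y\|$.

\section{Conditional approach}\label{sec:approach}

\subsection{Model and test}

We observe a process $g_T:\Theta\to\mathbb{R}^k$, typically a normalized sample moment function. Under each distribution $P$ it has a deterministic mean function $m_T$, and $g_T-m_T$ is approximated by a mean-zero Gaussian process $G$ with covariance function $\Sigma(\theta,\tilde\theta)=EG(\theta)G(\tilde\theta)'$. We also observe a covariance function $\widehat\Sigma$ that estimates $\Sigma$. The objects $m_T$, $G$ and $\Sigma$ all depend on $P$. The null hypothesis is $m_T(\theta_0)=0$, and $\mathcal{P}_0$ is a family of distributions satisfying it. Nothing else is assumed about $m_T$.

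For a function $g$ and a covariance function $\Gamma$ define
\[
H(g,\Gamma)(\theta)=g(\theta)-\Gamma(\theta,\theta_0)\Gamma(\theta_0,\theta_0)^{-1}g(\theta_0),
\]
which vanishes at $\theta_0$. AM condition on $h_T=H(g_T,\widehat\Sigma)$ and write the test statistic as $R(g_T(\theta_0),h_T,\widehat\Sigma)$. Let $\phi_\Gamma$ be the density of $N(0,\Gamma(\theta_0,\theta_0))$ and fix $\alpha\in(0,1)$. The conditional critical value $c_\alpha(h,\Gamma)$ is the $(1-\alpha)$-quantile of $R(\cdot,h,\Gamma)$ under $\phi_\Gamma$, that is, the smallest number for which
\begin{equation}\label{eq:valid}
\int_{\{u:\,R(u,h,\Gamma)>c_\alpha(h,\Gamma)\}}\phi_\Gamma(u)\,du\le\alpha.
\end{equation}
Given $\varepsilon>0$, we say that the test \emph{rejects at} $(g,\Gamma)$ if
\begin{equation}\label{eq:reject}
R\big(g(\theta_0),H(g,\Gamma),\Gamma\big)>c_\alpha\big(H(g,\Gamma),\Gamma\big)+\varepsilon.
\end{equation}
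Our task is to bound the probability that it rejects at $(g_T,\widehat\Sigma)$.

\subsection{Limit problem}

In the limit problem $\Sigma$ is known and we observe $m+G$, where $m$ is deterministic and $m(\theta_0)=0$. Put $\xi=G(\theta_0)$ and $V(\theta)=\Sigma(\theta,\theta_0)\Sigma(\theta_0,\theta_0)^{-1}$, and write
\begin{equation}\label{eq:decomp}
m+G=h+V\xi,\qquad h=m+(G-V\xi).
\end{equation}
Then $h(\theta_0)=0$ and $\xi$ has density $\phi_\Sigma$. Moreover $\xi$ and $G-V\xi$ are jointly Gaussian with $E[(G(\theta)-V(\theta)\xi)\xi']=0$ for all $\theta$, so $\xi$ is independent of $h$.\footnote{We use the usual conventions for bounded Lipschitz convergence (van der Vaart and Wellner (1996), Section 1.12). The limit $G$ is a separable Borel random element of the space of bounded functions, so its law, and independence, are determined by finite-dimensional distributions. Probabilities and expectations involving $g_T$ and $\widehat\Sigma$ are outer where necessary.}

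\subsection{Relation to the literature}

Moreira (2003) developed conditional tests for linear instrumental variables models, and Kleibergen (2005) extended them to GMM statistics that depend on the moments and their derivatives at $\theta_0$. The test above, the decomposition (\ref{eq:decomp}) and the theorem we prove are due to AM.

AM's proof has five steps. It (i) establishes joint uniform convergence of $(g_T(\theta_0),h_T-m_T,\widehat\Sigma)$; (ii) replaces $R$ by a continuous truncation, which has its own critical value; (iii) shows that this critical value is Lipschitz in the conditioning process and in the covariance function; (iv) compares the truncated test with the original one, by an inequality between the two critical values that is immediate when $R\ge0$; and (v) reaches a contradiction with validity in the limit problem, using Prokhorov's theorem and the portmanteau theorem along a subsequence. Later proofs for related tests take a similar route. Andrews, Roth, and Pakes (2019) also combine a bounded Lipschitz functional with Prokhorov's theorem, and Cheng, Dou, and Liao (2022) verify bounded Lipschitz properties of both their statistic and its conditional critical value.

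Our proof replaces these five steps by a union of nested sets and one test function. It shares two elementary devices with AM's: we restrict attention to bounded values of $\xi$, and we use the Lipschitz property of $R$ to compare its upper level sets at nearby arguments. The other ingredients are classical. Nested rejection regions underlie the usual proof that $p$-values are valid (Lehmann and Romano (2005), Section 3.3). A test function built from the distance to a set is the standard way to compare the bounded Lipschitz and Prokhorov metrics (Dudley (2002), Section 11.3). Our contribution is to apply them to a neighborhood of the rejection region, with the estimated covariance absorbed into that region.

\section{Asymptotic behavior of conditional tests}\label{sec:asymptotics}

\subsection{Uniform validity}

We maintain AM's Assumptions 1--4. For a finite constant $\bar\lambda$, let $\mathcal{S}$ be the set of covariance functions $\Gamma$ such that, for every $\theta$, all eigenvalues of $\Gamma(\theta,\theta)$ lie in $[1/\bar\lambda,\bar\lambda]$.

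\begin{ass}\label{ass:clt}
As $T\to\infty$,
\[
\beta_T=\sup_{P\in\mathcal{P}_0}\sup_{f\in BL_1}\big|Ef(g_T-m_T)-Ef(G)\big|\to0.
\]
\end{ass}

\begin{ass}\label{ass:cov}
$\Sigma\in\mathcal{S}$ for every $P\in\mathcal{P}_0$.
\end{ass}

\begin{ass}\label{ass:est}
For every $r>0$, $\sup_{P\in\mathcal{P}_0}P\{\|\widehat\Sigma-\Sigma\|>r\}\to0$ as $T\to\infty$.
\end{ass}

\begin{ass}\label{ass:stat}
$R(u,h,\Gamma)$ is a real function of $u\in\mathbb{R}^k$, of $h:\Theta\to\mathbb{R}^k$ with $h(\theta_0)=0$, and of $\Gamma\in\mathcal{S}$. For every $C>0$ it is Lipschitz in these three arguments on the set where $u'\Gamma(\theta_0,\theta_0)^{-1}u\le C$.
\end{ass}

\paragraph{Discussion of Assumptions.} AM also require $R$ to be bounded on the sets in Assumption \ref{ass:stat}, which we do not need. Since $R$ is defined on $\mathcal{S}$, rejection is understood to include the event $\widehat\Sigma\in\mathcal{S}$. If Assumption \ref{ass:stat} is read as holding for every $\bar\lambda$, we may double $\bar\lambda$. Assumption \ref{ass:est} then puts $\widehat\Sigma$ in $\mathcal{S}$ with probability tending to one uniformly, so what the test does otherwise is immaterial.

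\medskip

For $r>0$ define the set of paths at which some nearby covariance function leads to rejection,
\[
D_r=\big\{g:\text{ the test rejects at }(g,\Gamma)\text{ for some }\Gamma\in\mathcal{S}\text{ with }\|\Gamma-\Sigma\|\le r\big\}.
\]
The next lemma says that in the limit problem the chance of coming within distance $r$ of this set exceeds $\alpha$ by little.

\begin{lemma}\label{lem:robust}
Let Assumptions \ref{ass:cov} and \ref{ass:stat} hold. For every $K>0$ there are positive constants $b$ and $L$, depending only on $K$, $k$, $\bar\lambda$ and $R$, such that
\[
P\{d(m+G,D_r)<r\}\le\alpha e^{br}+k\bar\lambda/K^2
\]
for all $P\in\mathcal{P}_0$, all $m$ with $m(\theta_0)=0$, and all $r\in(0,1]$ with $L(b+2)r\le\varepsilon/2$.
\end{lemma}

\begin{theorem}[Andrews and Mikusheva]\label{thm:main}
Under Assumptions \ref{ass:clt}--\ref{ass:stat}, for every $\varepsilon>0$,
\[
\limsup_{T\to\infty}\sup_{P\in\mathcal{P}_0}P\left\{R(g_T(\theta_0),h_T,\widehat\Sigma)>c_\alpha(h_T,\widehat\Sigma)+\varepsilon\right\}\le\alpha.
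\]
\end{theorem}

\subsection{Finite-sample bound}

The proof gives more than the limit statement. With $K$, $b$ and $r$ as in Lemma \ref{lem:robust}, it shows that for every $T$ and every $P\in\mathcal{P}_0$
\begin{equation}\label{eq:finite}
P\{\text{the test rejects at }(g_T,\widehat\Sigma)\}\le\alpha e^{br}+\frac{k\bar\lambda}{K^2}+\frac{\beta_T}{r}+P\{\|\widehat\Sigma-\Sigma\|>r\}.
\end{equation}
In particular $\varepsilon$ may shrink with the sample size. Suppose that $\varepsilon_T\downarrow0$, that $\beta_T/\varepsilon_T\to0$, and that $\|\widehat\Sigma-\Sigma\|/\varepsilon_T\to0$ in probability uniformly over $\mathcal{P}_0$. Take $r=\varepsilon_T/(2L(b+2))$ in (\ref{eq:finite}), and let $T\to\infty$ and then $K\to\infty$. This gives Theorem \ref{thm:main} with $\varepsilon_T$ in place of $\varepsilon$.

\section{Conclusions}\label{sec:conclude}

This paper derives the uniform validity of AM's conditional tests from their robustness to small perturbations in the limit problem. The only property of the critical value that the argument uses is its defining inequality (\ref{eq:valid}). The statistic need not be bounded or nonnegative, and the size bound holds at every sample size.

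\section{References}

{\setlength{\parindent}{-10mm}\setlength{\leftskip}{10mm}

\hspace*{0pt}Andrews, I. and A. Mikusheva (2014): ``Conditional Inference with a Functional Nuisance Parameter,'' arXiv:1409.6337. Published in \emph{Econometrica}, 84 (2016), 1571--1612.

Andrews, I., J. Roth, and A. Pakes (2019): ``Inference for Linear Conditional Moment Inequalities,'' arXiv:1909.10062.

Cheng, X., W.W. Dou, and Z. Liao (2022): ``Macro-Finance Decoupling: Robust Evaluations of Macro Asset Pricing Models,'' \emph{Econometrica}, 90, 685--713, and Supplement, Section SB.

Dudley, R.M. (2002): \emph{Real Analysis and Probability}. Cambridge: Cambridge University Press.

Kleibergen, F. (2005): ``Testing Parameters in GMM without Assuming that They are Identified,'' \emph{Econometrica}, 73, 1103--1123.

Lehmann, E.L. and J.P. Romano (2005): \emph{Testing Statistical Hypotheses}, 3rd edition. New York: Springer.

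Moreira, M. (2003): ``A Conditional Likelihood Ratio Test for Structural Models,'' \emph{Econometrica}, 71, 1027--1048.

Van der Vaart, A.W. and J.A. Wellner (1996): \emph{Weak Convergence and Empirical Processes}. New York: Springer.

}

\section{Appendix}

\paragraph{Proof of Lemma \ref{lem:robust}.}
We first fix the constants. Assumption \ref{ass:stat} with $C=\bar\lambda(K+1)^2$ gives a Lipschitz constant $L$ for each argument of $R$ on $\{\|u\|\le K+1\}$. Both $AB^{-1}u$ and the logarithm of the $N(0,B)$ density at $u$ are smooth in $(A,B,u)$. They are therefore Lipschitz on the compact convex set where $\|A\|\le\bar\lambda+1$, $\|u\|\le K+1$, and $B$ is symmetric with eigenvalues in $[1/\bar\lambda,\bar\lambda]$. Since $\|\Sigma\|\le\bar\lambda$ by the Cauchy--Schwarz inequality, there is thus a constant $b=b(K,k,\bar\lambda)$ such that
\begin{equation}\label{eq:b}
\|H(\tilde g,\Gamma)-H(g,\Sigma)\|\le br\qquad\text{and}\qquad\phi_\Sigma(u)\le e^{br}\phi_\Gamma(u)
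\end{equation}
whenever $\Gamma\in\mathcal{S}$, $\|\Gamma-\Sigma\|\le r\le1$, $\|\tilde g-g\|\le r$, $\|g(\theta_0)\|\le K$ and $\|u\|\le K$.

Fix a function $h$ with $h(\theta_0)=0$. Call $(\tilde h,\Gamma)$ a \emph{neighbor} if $\tilde h(\theta_0)=0$, $\|\tilde h-h\|\le br$, $\Gamma\in\mathcal{S}$ and $\|\Gamma-\Sigma\|\le r$. For every neighbor, if $\|u\|\le K$ and $\|\tilde u-u\|\le r$ then
\begin{equation}\label{eq:close}
|R(\tilde u,\tilde h,\Gamma)-R(u,h,\Sigma)|\le L(b+2)r\le\varepsilon/2.
\end{equation}
Let $U$ be the union, over all neighbors, of the sets
\[
U(\tilde h,\Gamma)=\big\{u:\ \|u\|\le K,\ R(u,h,\Sigma)>c_\alpha(\tilde h,\Gamma)+\varepsilon/2\big\}.
\]

\emph{The set $U$ has probability at most $\alpha e^{br}$ under $\phi_\Sigma$.} By (\ref{eq:close}) with $\tilde u=u$, every $u\in U(\tilde h,\Gamma)$ satisfies $R(u,\tilde h,\Gamma)>c_\alpha(\tilde h,\Gamma)$. So $U(\tilde h,\Gamma)$ has probability at most $\alpha$ under $\phi_\Gamma$ by (\ref{eq:valid}), and at most $\alpha e^{br}$ under $\phi_\Sigma$ by (\ref{eq:b}). These sets differ only in their thresholds. Taking thresholds that decrease to the infimum writes $U$ as the union of an increasing sequence of them, so $U$ obeys the same bound.

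\emph{If $\|u\|\le K$ and $d(h+Vu,D_r)<r$, then $u\in U$.} Put $g=h+Vu$, so that $g(\theta_0)=u$ and $H(g,\Sigma)=h$. The test rejects at some $(\tilde g,\Gamma)$ with $\|\tilde g-g\|<r$, $\Gamma\in\mathcal{S}$ and $\|\Gamma-\Sigma\|\le r$. With $\tilde h=H(\tilde g,\Gamma)$, the pair $(\tilde h,\Gamma)$ is a neighbor by (\ref{eq:b}). By (\ref{eq:close}) and (\ref{eq:reject}),
\[
R(u,h,\Sigma)\ge R(\tilde g(\theta_0),\tilde h,\Gamma)-\varepsilon/2>c_\alpha(\tilde h,\Gamma)+\varepsilon/2,
\]
so $u\in U(\tilde h,\Gamma)$.

Together these two statements give $P\{\|\xi\|\le K,\ d(h+V\xi,D_r)<r\}\le\alpha e^{br}$ for each fixed $h$. The set $\{g:d(g,D_r)<r\}$ is open, so by Fubini's theorem the same bound holds for the random $h$ in (\ref{eq:decomp}), which is independent of $\xi$. Finally, $P\{\|\xi\|>K\}\le E\|\xi\|^2/K^2\le k\bar\lambda/K^2$. $\Box$

\paragraph{Proof of Theorem \ref{thm:main}.}
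Take $K$ and $r$ as in Lemma \ref{lem:robust}, and fix $T$ and $P\in\mathcal{P}_0$. The functional
\[
f(x)=\max\{r-d(m_T+x,D_r),\,0\}
\]
belongs to $BL_1$ and lies between $0$ and $r$. It equals $r$ if $m_T+x\in D_r$, and it vanishes unless $d(m_T+x,D_r)<r$. Hence
\[
rP\{g_T\in D_r\}\le Ef(g_T-m_T)\le Ef(G)+\beta_T\le rP\{d(m_T+G,D_r)<r\}+\beta_T.
\]
If the test rejects at $(g_T,\widehat\Sigma)$, then $g_T\in D_r$ or $\|\widehat\Sigma-\Sigma\|>r$, so Lemma \ref{lem:robust} yields (\ref{eq:finite}). By Assumptions \ref{ass:clt} and \ref{ass:est}, the last two terms of (\ref{eq:finite}) tend to zero uniformly over $\mathcal{P}_0$ as $T\to\infty$. Now let $r\to0$, and then $K\to\infty$. $\Box$

\end{document}
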